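\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^N}
\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lip}{lip}

\title[Optimal Liouville theorems]{Optimal Liouville theorems and classification of entire solutions for the truncated Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Truncated Laplacian, viscosity solutions, Liouville theorems, critical exponent}
\subjclass[2020]{35J60, 35J70, 35B53, 35B33}

\begin{abstract}
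Let $\Ppk$ be the sum of the $k$ largest eigenvalues of a symmetric $N\times N$ matrix, with $3\le k<N$. We prove that the equation $\Ppk(D^2u)+u^p=0$ has no positive viscosity solution in $\Rn$ if $0<p<\frac{k+2}{k-2}$. This range is optimal, and the result answers a question of Birindelli, Galise and Leoni. For $p=\frac{k+2}{k-2}$ we show that every positive solution is radial and has the Aubin--Talenti profile of dimension $k$. No symmetry, smoothness, boundedness or decay is assumed. We also find the exact existence threshold in halfspaces, which is $\frac{k}{k-2}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with nonnegative viscosity solutions of the equations
\begin{equation}\label{eq1}
\Ppk(D^2u)+u^p=0\quad\text{in}\quad\Rn
\end{equation}
and
\begin{equation}\label{eq2}
\Ppk(D^2u)+u^p=0\quad\text{in}\quad\Rn_+=\{x\in\Rn: x_N>0\},
\end{equation}
with $p>0$. If $\lambda_1(X)\le\dots\le\lambda_N(X)$ are the eigenvalues of a symmetric matrix $X$, the truncated Laplacians are
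$$
\Ppk(X)=\lambda_{N-k+1}(X)+\dots+\lambda_N(X),\qquad \Pmk(X)=\lambda_1(X)+\dots+\lambda_k(X).
$$

For $k=N\geq3$, \eqref{eq1} is the Lane--Emden equation. Gidas and Spruck \cite{GS} proved that it has no positive solution if $1<p<\frac{N+2}{N-2}$, and Caffarelli, Gidas and Spruck \cite{CGS} found all positive solutions for $p=\frac{N+2}{N-2}$.

The degenerate case $k<N$ was studied by Birindelli, Galise and Leoni \cite{BGL}. They showed that \eqref{eq1} has positive supersolutions exactly when $k\ge3$ and $p>\frac k{k-2}$, and positive \emph{radial classical} solutions exactly when $k\ge3$ and $p\ge\frac{k+2}{k-2}$. They left open whether nonradial solutions exist between these two exponents. Our first theorem shows that they do not.

\begin{theorem}\label{T1}
Let $3\le k<N$ and $0<p<\frac{k+2}{k-2}$. Then every nonnegative viscosity solution of \eqref{eq1} vanishes identically.
\end{theorem}

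At the critical exponent we determine all solutions.

\begin{theorem}\label{T2}
Let $3\le k<N$ and $p=\frac{k+2}{k-2}$. The nonnegative viscosity solutions of \eqref{eq1} are $u\equiv0$ and the functions
\begin{equation}\label{bubble}
u(x)=\left(\frac{\sqrt{k(k-2)\mu}}{\mu+|x-z|^2}\right)^{\frac{k-2}{2}},\qquad \mu>0,\ z\in\Rn .
\end{equation}
\end{theorem}

Theorem \ref{T1} yields a universal bound in arbitrary domains.

\begin{corollary}\label{C3}
Let $3\le k<N$ and $1<p<\frac{k+2}{k-2}$. There is $C=C(N,k,p)$ such that every nonnegative viscosity solution of $\Ppk(D^2u)+u^p=0$ in an open set $\Omega\subsetneq\Rn$ satisfies
$$
u(x)\le C\,{\rm dist}(x,\partial\Omega)^{-\frac2{p-1}}\qquad\text{for all }x\in\Omega .
$$
\end{corollary}

In the halfspace, positive supersolutions were excluded in \cite[Theorem 1.5]{BGL} for $p<\frac{k+1}{k-1}$ (for every $p>0$ if $k=1$). A short argument, independent of the previous theorems, gives the exact range.

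\begin{theorem}\label{T4}
Let $1\le k<N$ and $p>0$.
\begin{enumerate}
\item If $k\le2$, or if $k\geq3$ and $p\le\frac k{k-2}$, then every nonnegative viscosity supersolution of \eqref{eq2} vanishes identically.
\item If $k\ge3$ and $p>\frac k{k-2}$, then \eqref{eq2} has bounded positive classical solutions. It also has bounded positive classical supersolutions which vanish continuously on $\partial\Rn_+$.
\end{enumerate}
\end{theorem}

Let us place these results among earlier ones. Removable singularities and maximum principles for truncated Laplacians were studied in \cite{CLN,BGI}, and radial solutions in punctured balls in \cite{BDL}. The restriction of supersolutions to $k$-planes and their densities were investigated by Harvey and Lawson \cite{HL1,HL2}. Interior Lipschitz regularity was proved only recently, by Caneti and Ferrari \cite{CF}, with the method of Ishii and Lions \cite{IL}. We reprove what we need of these last facts in Section \ref{Prel}.

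The classical proofs for $k=N$ rest on integral identities, or on the Kelvin transform and moving planes. For $k<N$ the operator has no divergence structure and is not conformally invariant, so we argue pointwise. We use the function
$$
P=\frac{|Dv|^2+4}{4v},\qquad v=c\,u^{-\frac{p-1}2},
$$
which goes back to Obata \cite{O} and to \cite{GS}. For the Laplacian, Lu \cite{Lu} obtained the Gidas--Spruck theorem by applying the maximum principle to functions of this kind. Zhang \cite{Z} combined a maximum principle for $P$ with a blow-down analysis to classify the solutions of critical $p$-Laplace equations.

The new point here is that the maximum principle for $P$ survives the degeneracy, with $k$ in the role of the dimension. Formally, at a maximum point of $P$ the gradient of $u$ is an eigenvector of $D^2u$ whose eigenvalue exceeds the mean of the $k$ largest ones. It therefore lies in the $k$-plane on which the operator acts, and Bochner's computation can be carried out in that plane. Our solutions are only known to be Lipschitz, and we make this rigorous in Proposition \ref{Boch} by doubling the variables, in the spirit of the two-point gradient estimates of Andrews and Xiong \cite{AX}. A selection of points, modelled on the doubling lemma of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, then gives the sharp bound $P\le\limsup_{|x|\to\infty}v(x)/|x|^2$. Theorems \ref{T1} and \ref{T2} are both deduced from this bound.

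We finally mention that radial symmetry fails for $k\ge4$ and $p\ge\frac{k+1}{k-3}$, see Remark \ref{cyl}. We do not decide it for the other supercritical exponents.

\section{Preliminaries}\label{Prel}

Equations and differential inequalities are understood in the viscosity sense \cite{CIL}. Solutions are continuous and supersolutions are lower semicontinuous. For a linear subspace $W\subset\Rn$, we write $\tr_WX$ for the trace on $W$ of the quadratic form $X$, and $\xi^W$ for the orthogonal projection of $\xi$ on $W$. Then
$$
\Ppk(X)=\max_{\dim W=k}\tr_WX,\qquad \Pmk(X)=\min_{\dim W=k}\tr_WX=-\Ppk(-X).
$$

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $u$ be continuous, and let $u(y)-u(x)-\Psi(x,y)$ have a local maximum at a point $(x,y)$ near which $\Psi$ is $C^2$. For every $\iota>0$ there are symmetric matrices $X,Y$ with $(-D_x\Psi,X)\in\overline J^{2,-}u(x)$, $(D_y\Psi,Y)\in\overline J^{2,+}u(y)$ and
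\begin{equation}\label{sums}
\langle Y\eta,\eta\rangle-\langle X\xi,\xi\rangle\le\langle D^2\Psi\,(\xi,\eta),(\xi,\eta)\rangle+\iota(|\xi|^2+|\eta|^2)\qquad\forall\,\xi,\eta\in\Rn .
\end{equation}

For a locally Lipschitz function $u$, the role of $|Du|$ is played by
$$
\lip u(x)=\lim_{r\to0}\ \sup\left\{\frac{|u(y)-u(z)|}{|y-z|}:\ y,z\in B_r(x),\ y\ne z\right\}.
$$
This function is upper semicontinuous, $\lip(\Phi\circ u)=|\Phi'(u)|\lip u$ for $\Phi\in C^1$, and along segments
\begin{equation}\label{segm}
|u(y)-u(x)|\le|y-x|\int_0^1\lip u\,((1-t)x+ty)\,dt .
\end{equation}
Applying \eqref{segm} to $\sqrt{v-t_0+\eps}$ and letting $\eps\to0$, we see that in a convex open set, for $c>0$,
\begin{equation}\label{root}
(\lip v)^2\le4c\,(v-t_0)\quad\Longrightarrow\quad\sqrt{v-t_0}\ \text{ is $\sqrt c$-Lipschitz}.
\end{equation}

The first lemma is algebraic.

\begin{lemma}\label{alg}
Let $k\ge2$, $|e|=1$ and $\Pi=I-e\otimes e$. Let $\dim W=k$ and $\tau=|e^W|^2$. Then, for every symmetric matrix $X$,
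$$
\frac{k-\tau}{k-1}\left(\Pmk(X)-\langle Xe,e\rangle\right)\le\tr_W(\Pi X\Pi)\le\frac{k-\tau}{k-1}\left(\Ppk(X)-\langle Xe,e\rangle\right).
$$
\end{lemma}

\begin{proof}
Replacing $X$ by $-X$, it suffices to prove the upper bound. Let $m=\Ppk(X)-\langle Xe,e\rangle$. The trace of $X$ on any $(k-1)$-dimensional subspace of $e^\perp$ is at most $m$. By averaging, its trace on any $k$-dimensional subspace of $e^\perp$ is at most $\frac k{k-1}m$. Choose an orthonormal basis $\xi_1,\dots,\xi_k$ of $W$ such that $V={\rm span}\{\xi_1,\dots,\xi_{k-1}\}\subset e^\perp$. The vector $\Pi\xi_k$ is orthogonal to $V$ and to $e$, and $|\Pi\xi_k|^2=1-\tau$. Hence, with $V'=V+\R\,\Pi\xi_k$,
\[
\tr_W(\Pi X\Pi)=\tau\tr_VX+(1-\tau)\tr_{V'}X\le\tau m+(1-\tau)\frac{k}{k-1}m=\frac{k-\tau}{k-1}\,m.\qedhere
\]
\end{proof}

The next two lemmas are special cases of results of Harvey and Lawson, see \cite{HL1} and \cite[Theorem 14.1]{HL2}.

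\begin{lemma}\label{restr}
Let $f$ be continuous, let $\Omega\subset\Rn$ be open, and let $h:\Omega\to[0,+\infty]$ be lower semicontinuous and satisfy $\Ppk(D^2h)+f(h)\le0$ at the points where it is finite. Then the restriction of $h$ to any affine $k$-plane satisfies $\Delta h+f(h)\le0$ at the points where it is finite.
\end{lemma}

\begin{proof}
Write $x=(x',x'')\in\R^k\times\R^{N-k}$, the plane being $\{x''=0\}$. Let $\varphi\in C^2$, and let $h(x',0)-\varphi(x')$ have a finite strict local minimum at $x_0'$. The minimum points $x_j$ of $h(x)-\varphi(x')+j|x''|^2$ in a small closed ball around $(x_0',0)$ satisfy $x_j\to(x_0',0)$ and $h(x_j)\to h(x_0',0)$. For large $j$,
$$
\Delta\varphi(x_j')\le\Ppk\big(D^2(\varphi-j|x''|^2)(x_j)\big)\le-f(h(x_j)),
$$
and we let $j\to\infty$.
\end{proof}

In particular, if $f\geq0$, then on every $k$-plane $h$ is superharmonic (we allow the constant $+\infty$). It follows that a nonnegative solution of \eqref{eq1} is either positive or identically zero.

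\begin{lemma}\label{dens}
Let $k\ge3$. Let $h:\Rn\to(0,+\infty]$ be continuous, $h\not\equiv+\infty$, and $\Ppk(D^2h)\le0$ in $\{h<+\infty\}$.
\begin{enumerate}
\item For every $z$, the function $r\mapsto r^{k-2}\min_{\overline B_r(z)}h$ is finite and nondecreasing.
\item If $\Theta(z)$ denotes its limit as $r\to0$, then the set $\{\Theta\ge1\}$ has no accumulation point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|y-z|\ge r$. The minimum principle outside $B_r(z)$, in a $k$-plane through $y$ and $z$, gives $h(y)\ge(r/|y-z|)^{k-2}\min_{\overline B_r(z)}h$. This proves (1), and also $h(y)\ge\Theta(z)|y-z|^{2-k}$ for $y\neq z$.

We claim that, for distinct points $y,z_1,z_2$,
\begin{equation}\label{two}
h(y)\ge\Theta(z_1)|y-z_1|^{2-k}+\Theta(z_2)|y-z_2|^{2-k}.
\end{equation}
We may assume $\Theta(z_1),\Theta(z_2)>0$. Call $g(y)$ the right-hand side, take a $k$-plane through the three points, and let $0<s<1$. On this plane $h-sg$ is superharmonic away from $z_1,z_2$, tends to $+\infty$ at these points, and has nonnegative lower limit at infinity. So $h\ge sg$ there, and \eqref{two} follows.

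If $z_j\to z$, $z_j\ne z$ and $\Theta(z_j)\ge1$, then \eqref{two} gives $h(y)\ge(\Theta(z)+1)|y-z|^{2-k}$ for all $y\ne z$. This contradicts the definition of $\Theta(z)$.
\end{proof}

The last lemma is a Lipschitz estimate. For $L=0$ an estimate of this type is contained in \cite{CF}. We need the form below, in which $L$ appears with coefficient one.

\begin{lemma}\label{Lip}
Let $k\ge2$, $\Lambda,L\ge0$ and $\eps>0$. Assume that $u\in C(\overline B_r(x_0))$ satisfies
\begin{equation}\label{twosided}
-\Lambda\le\Ppk(D^2u)\le0
\end{equation}
in $B_r(x_0)$, and that $u(y)-u(x)\le L|y-x|+\eps$ in $\overline B_r(x_0)$. Then $u$ is Lipschitz in $B_{r/4}(x_0)$ with constant $L+2\Lambda r+70k\eps/r$.

Consequently, continuous solutions of \eqref{twosided} are locally Lipschitz. If such solutions $u_j$, with the same $\Lambda$, converge to $u$ uniformly in a neighborhood of $x_0$, and $x_j\to x_0$, then
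\begin{equation}\label{usc}
\limsup_{j\to\infty}\ \lip u_j(x_j)\le\lip u(x_0).
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $x_0=0$ and $r=1$. Set $K=2\Lambda+70k\eps$ and $\omega(t)=Lt+K(t-t^2/4)$, so that $\omega(t)\ge(L+K/2)t$ on $[0,2]$. Fix $z\in B_{1/4}$. It suffices to show that
$$
u(y)-u(x)-\omega(|y-x|)-16\eps|y-z|^2\le0\qquad\text{in }\overline B_1\times\overline B_1,
$$
and then to take $y=z$. At a positive maximum we would have $0<|y-x|<\frac14$ and $|y-z|<\frac14$, so that $x,y\in B_1$. Let $d=|y-x|$, $e=(y-x)/d$ and $\Pi=I-e\otimes e$. With $\iota=\eps$, \eqref{sums} reads
$$
\langle Y\eta,\eta\rangle-\langle X\xi,\xi\rangle\le-\frac K2\langle\eta-\xi,e\rangle^2+\frac{\omega'(d)}d|\Pi(\eta-\xi)|^2+33\eps|\eta|^2+\eps|\xi|^2,
$$
where $\Ppk(X)\le0$ and $\Ppk(Y)\ge-\Lambda$. The choice $(\xi,\eta)=(e,0)$ gives $\langle Xe,e\rangle\ge K/2-\eps>0$. The choice $\xi=\Pi\eta$ gives $Y\le\Pi X\Pi+34\eps I$. Lemma \ref{alg} now yields the contradiction
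$$
-\Lambda\le\Ppk(Y)\le-(K/2-\eps)+34k\eps=-\Lambda-(k-1)\eps .
$$

To prove \eqref{usc}, fix a small $r>0$ and let $L_r$ be the Lipschitz constant of $u$ in $B_{2r}(x_0)$. The estimate applies to $u_j$ in $B_r(x_j)$ with $L=L_r$ and $\eps=\eps_j\to0$. So the upper limit in \eqref{usc} is at most $L_r+2\Lambda r$, and we let $r\to0$.
\end{proof}

\section{Entire solutions}\label{Whole}

\subsection{A Bochner inequality for viscosity solutions}

\begin{proposition}\label{Boch}
Let $k\ge2$, let $a,b$ be $C^1$ functions of one variable, and let $w$ be a Lipschitz solution of
$$
\Pmk\big(D^2w-a(w)\,Dw\otimes Dw\big)=b(w)
$$
near $x_0$. Let $\ell$ be a $C^2$ function such that $\lip w\le\ell$ near $x_0$ and $\lip w(x_0)=\ell(x_0)=1$. Set $H=a+b$, and evaluate $a,b,H$ and their derivatives at $w(x_0)$. If $ka+b>0$, then
\begin{equation}\label{boch}
H'+\frac{H^2}{k-1}\le\Ppk(D^2\ell(x_0))+C|D\ell(x_0)|,
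\end{equation}
where
$$
C=2|a|+2|\beta|+2k^2\,\frac{|a'+2a\beta+\beta^2|}{ka+b},\qquad\beta=\frac H{k-1}.
$$
\end{proposition}

\begin{proof}
Let $x_0=0$ and $\gamma=|D\ell(0)|$. Adding $|x|^4$ to $\ell$, we may assume that $\lip w\le\ell-|x|^4$ in a ball $\overline B_r$. Set
$$
\bar\ell(x,y)=\int_0^1\ell((1-t)x+ty)\,dt .
$$
By homogeneity, $\int_0^1|(1-t)x+ty|^4dt\ge c(|x|^4+|y|^4)$ for some $c>0$. Hence \eqref{segm} gives
\begin{equation}\label{upper}
w(y)-w(x)\le|y-x|\left(\bar\ell(x,y)-c(|x|^4+|y|^4)\right)\qquad\text{in }\overline B_r\times\overline B_r .
\end{equation}

\emph{Step 1. Doubling the variables.} For $\delta>0$ let $(x,y)=(x_\delta,y_\delta)$ maximize
$$
w(y)-w(x)-|y-x|\,(\bar\ell(x,y)-\delta)
$$
over $\overline B_r\times\overline B_r$. The maximum is positive because $\lip w(0)=\ell(0)$, so $d=|y-x|>0$. From now on $o(1)$ refers to $\delta\to0$. By \eqref{upper} we have $c(|x|^4+|y|^4)<\delta$, and then
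\begin{equation}\label{quot}
x,y\to0,\qquad w(y)-w(x)=(1+o(1))\,d .
\end{equation}
Let $e=(y-x)/d$, $\Pi=I-e\otimes e$, $\lambda=\bar\ell(x,y)-\delta=1+o(1)$, and
$$
q_x=\lambda e-d\,D_x\bar\ell,\qquad q_y=\lambda e+d\,D_y\bar\ell .
$$
Both $D_x\bar\ell$ and $D_y\bar\ell$ tend to $\frac12D\ell(0)$. By \eqref{sums} with $\iota=d^2$, there are $(q_x,X)\in\overline J^{2,-}w(x)$ and $(q_y,Y)\in\overline J^{2,+}w(y)$ such that
\begin{equation}\label{main}
\begin{split}
\langle Y\eta,\eta\rangle-\langle X\xi,\xi\rangle\le{}&\frac\lambda d|\Pi(\eta-\xi)|^2+2\langle e,\eta-\xi\rangle\left(\langle D_x\bar\ell,\xi\rangle+\langle D_y\bar\ell,\eta\rangle\right)\\
&+d\,\langle D^2\bar\ell\,(\xi,\eta),(\xi,\eta)\rangle+d^2(|\xi|^2+|\eta|^2).
\end{split}
\end{equation}
The equation at $x$ provides a $k$-dimensional subspace $W=W_\delta$ such that
\begin{equation}\label{atx}
\tr_WX\le a(w(x))|q_x^W|^2+b(w(x)).
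\end{equation}
The equation at $y$ gives
\begin{equation}\label{aty}
\Pmk\big(Y-a(w(y))\,q_y\otimes q_y\big)\ge b(w(y)).
\end{equation}
Let $\tau=|e^W|^2\in[0,1]$, and let $\xi_1,\dots,\xi_k$ be an orthonormal basis of $W$.

\emph{Step 2. The angle between $e$ and $W$.} Taking $(\xi,\eta)=(0,e)$ in \eqref{main} we get $\langle Ye,e\rangle\le\gamma+o(1)$. Together with \eqref{aty}, this shows that $Z=Y-a\,e\otimes e$ satisfies
$$
\Pmk(Z)-\langle Ze,e\rangle\ge H-\gamma+o(1).
$$
Next take $(\xi,\eta)=(\xi_i,\Pi\xi_i)$ in \eqref{main} and sum over $i$. Since $\Pi Z\Pi=\Pi Y\Pi$, \eqref{atx} gives
$$
\tr_W(\Pi Z\Pi)\le\tr_WX+2k\gamma+o(1)\le a\tau+b+2k\gamma+o(1).
$$
By Lemma \ref{alg}, $\frac{k-\tau}{k-1}(H-\gamma)\le a\tau+b+2k\gamma+o(1)$. As
$(k-\tau)H-(k-1)(a\tau+b)=(1-\tau)(ka+b)$, we conclude that
\begin{equation}\label{angle}
(1-\tau)(ka+b)\le2k^2\gamma+o(1).
\end{equation}

\emph{Step 3. The terms of order $d$.} Take $(\xi,\eta)=(\xi_i,(1+\beta d)\xi_i)$ in \eqref{main} and sum over $i$. Since $\sum_i|\Pi\xi_i|^2=k-\tau$ and $\sum_i\langle e,\xi_i\rangle\xi_i=e^W$, we obtain
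$$
(1+\beta d)^2\tr_WY-\tr_WX\le d\left[\beta^2(k-\tau)+2|\beta|\gamma+\Ppk(D^2\ell(0))+o(1)\right].
$$
On the other hand, $\tr_WY\ge a(w(y))|q_y^W|^2+b(w(y))$ by \eqref{aty}. Moreover $|q_x^W|^2=\tau+o(1)$ and $\big||q_y^W|^2-|q_x^W|^2\big|\le(2\gamma+o(1))d$. Using \eqref{quot} and \eqref{atx}, we get
$$
(1+\beta d)^2\tr_WY-\tr_WX\ge d\left[a'\tau+b'+2\beta(a\tau+b)-2|a|\gamma+o(1)\right].
$$
Therefore
$$
a'\tau+b'+2\beta(a\tau+b)-\beta^2(k-\tau)\le\Ppk(D^2\ell(0))+2(|a|+|\beta|)\gamma+o(1).
$$
The left-hand side equals $H'+\frac{H^2}{k-1}-(1-\tau)(a'+2a\beta+\beta^2)$. We use \eqref{angle} and let $\delta\to0$.
\end{proof}

\subsection{Maximum principles for the function $P$}

In the rest of this section $k\ge3$ and, unless otherwise stated, $1<p\le\frac{k+2}{k-2}$. We define the real number $n$ by
$$
p=\frac{n+2}{n-2}.
$$
Thus $n\ge k$, with equality exactly in the critical case. For $\sigma\ge0$ we consider positive solutions of
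\begin{equation}\label{E}
\Pmk\Big(vD^2v-\frac n2\,Dv\otimes Dv\Big)=2n\sigma .
\end{equation}
A positive function $v$ solves \eqref{E} if and only if $h=v^{-\frac{n-2}2}$ solves
\begin{equation}\label{h}
\Ppk(D^2h)+n(n-2)\sigma h^p=0 .
\end{equation}
In particular, the formula
\begin{equation}\label{uv}
u=(n(n-2))^{\frac{n-2}4}\,v^{-\frac{n-2}2}
\end{equation}
identifies positive solutions of \eqref{eq1} with positive entire solutions of \eqref{E} with $\sigma=1$. By Lemma \ref{Lip}, positive solutions of \eqref{E} are locally Lipschitz. So the function
$$
P=\frac{(\lip v)^2+4\sigma}{4v}
$$
is locally bounded and upper semicontinuous. We first rewrite Proposition \ref{Boch} for this equation. Note that for $\ell\equiv1$ condition \eqref{touch} below means $P\le A(v)$.

\begin{lemma}\label{test}
Let $v>0$ solve \eqref{E} near $x_0$. Let $A$ be a $C^2$ function near $v(x_0)$ such that, at $t=v(x_0)$,
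\begin{equation}\label{adm}
tA-\sigma>0\qquad\text{and}\qquad(n-1)(tA-\sigma)>t^2A'.
\end{equation}
Let $\ell\in C^2$ with $\ell(x_0)=1$, and assume that
\begin{equation}\label{touch}
\lip v\le2\ell\sqrt{vA(v)-\sigma}\quad\text{near $x_0$, with equality at $x_0$.}
\end{equation}
Then, at $t=v(x_0)$,
$$
\mathcal Q[A]:=-2tA''+\Big(n-4-\frac{n\sigma}{tA-\sigma}\Big)A'\le\Ppk(D^2\ell(x_0))+C|D\ell(x_0)| .
$$
For fixed $k,n,\sigma$, the constant $C$ is a continuous function of $(t,A,A',A'')$ on the set where $t>0$ and \eqref{adm} holds.
\end{lemma}

\begin{proof}
Let $G(t)=2\sqrt{tA(t)-\sigma}$ and $w=\int_{v(x_0)}^vdt/G(t)$. Then $\lip w\le\ell$ near $x_0$, with equality at $x_0$. Moreover $w$ solves the equation of Proposition \ref{Boch}, whose coefficients, written as functions of $t=v$, are
$$
a=\frac{nG}{2t}-G',\qquad b=\frac{2n\sigma}{tG}.
$$
Since $GG'=2(A+tA')$, we find
$$
\frac{tG}2(ka+b)=k\left[(n-1)(tA-\sigma)-t^2A'\right]+(n-k)\sigma>0
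$$
and $H=2J/G$, where $J=(n-1)A-tA'$. The derivative of $H$ with respect to $w$ is $G\,dH/dt$, and
$$
G\frac{dH}{dt}+\frac{H^2}{n-1}=2J'-\frac{J(A+tA')}{tA-\sigma}+\frac{J^2}{(n-1)(tA-\sigma)}=\mathcal Q[A]+\frac{n\,(tA')^2}{(n-1)(tA-\sigma)} .
$$
As $n\ge k$, the left-hand side of \eqref{boch} is at least $\mathcal Q[A]$.
\end{proof}

\begin{lemma}\label{weak}
Let $\sigma>0$, and let $v>0$ solve \eqref{E} in a neighborhood of a closed ball $\overline B$. Then $\max_{\overline B}P=\max_{\partial B}P$.
\end{lemma}

\begin{proof}
Otherwise, for small $\eps>0$, the maximum $m$ of $P+\eps v^n$ over $\overline B$ is attained at an interior point $x_0$. We take $\eps$ so small that also $\eps nv^{n+1}<\sigma$ in $\overline B$. Let $t_0=v(x_0)$ and $A(t)=m-\eps t^n$. Then $P\le A(v)$, with equality at $x_0$.

If $\lip v(x_0)>0$, then \eqref{adm} holds, and Lemma \ref{test} with $\ell\equiv1$ gives the contradiction
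$$
0\ge\mathcal Q[A]=\eps nt_0^{n-1}\Big(n+2+\frac{n\sigma}{t_0A(t_0)-\sigma}\Big)>0 .
$$

If $\lip v(x_0)=0$, then $F(t)=tA(t)-\sigma$ satisfies $F(t_0)=0$ and $0<F'(t_0)<\sigma/t_0$. Since $0\le(\lip v)^2\le4F(v)$, near $x_0$ we have $v\ge t_0$ and $(\lip v)^2\le4c(v-t_0)$ for some $0<c<\sigma/t_0$. By \eqref{root}, the function $t_0+c|x-x_0|^2$ touches $v$ from above at $x_0$. Then \eqref{E} gives $2kct_0\ge2n\sigma$, which is impossible because $ct_0<\sigma$ and $k\le n$.
\end{proof}

The next two lemmas replace the strong maximum principle. They describe what happens when the bound $P\le1$ is attained, first at a point where $\lip v=0$ and then at a point where $\lip v>0$.

\begin{lemma}\label{rigid}
Let $\sigma>0$, and let $v>0$ solve \eqref{E} in $\Rn$. If $v(z)=\sigma$ and $v\le\sigma+|x-z|^2$ in $\Rn$, then $n=k$ and $v\equiv\sigma+|x-z|^2$.
\end{lemma}

\begin{proof}
Testing \eqref{E} at $z$ gives $2k\sigma\ge2n\sigma$, so $n=k$. We have $h=v^{-\frac{k-2}2}\ge U:=(\sigma+|x-z|^2)^{-\frac{k-2}2}$. On any $k$-plane through $z$, Lemma \ref{restr} and \eqref{h} give
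$$
\Delta h\le-k(k-2)\sigma h^p\le-k(k-2)\sigma U^p=\Delta U .
$$
Thus $h-U$ is nonnegative and superharmonic on the plane, and it vanishes at $z$. Hence $h=U$ on every such plane.
\end{proof}

\begin{lemma}\label{strong}
Let $\sigma\ge0$, and let $w\ge0$ be a $1$-Lipschitz function on $\Rn$ such that $v=\sigma+w^2$ solves \eqref{E} in $\{w>0\}$. If $\limsup_{|x|\to\infty}w(x)/|x|<1$, then $\lip w<1$ at every point of $\{w>0\}$.
\end{lemma}

\begin{proof}
The set $\Gamma=\{w>0,\ \lip w=1\}$ is relatively closed in $\{w>0\}$. Suppose that it is not empty, say $0\in\Gamma$. Fix $\theta$ with $\limsup_{|x|\to\infty}w/|x|<\theta<1$, and let $\psi_0(x)=\theta\sqrt{w(0)^2+|x|^2}$. The set $\Gamma\cap\{w\ge\psi_0\}$ is compact and $w(0)>\psi_0(0)$. So $w-\psi_0$ attains a positive maximum $m$ over $\Gamma$, at some point $z$. Set
$$
t_0=v(z)>\sigma,\qquad\chi(x)=\sigma+\left(\psi_0(x)+m+|x-z|^2\right)^2 .
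$$
Then $\chi(z)=t_0$, $v<\chi$ on $\Gamma\setminus\{z\}$, and
\begin{equation}\label{slow}
|D\chi(z)|^2\le4\theta^2(t_0-\sigma).
\end{equation}

Fix $\alpha>0$, and let $g(t)=\alpha^{-1}e^{\alpha(t-t_0)}$ and $\Xi=g(v)-g(\chi)$. For $\eps>0$ let $x_\eps$ maximize $e^{\eps\Xi}\lip w$ over a fixed closed ball centered at $z$ and contained in $\{w>0\}$. Comparing with the value at $z$, we see that $s_\eps=\lip w(x_\eps)$ satisfies
$$
e^{-\eps\Xi(x_\eps)}\le s_\eps\le1 .
$$
Hence every limit point of $x_\eps$, as $\eps\to0$, lies in $\Gamma\cap\{\Xi\ge0\}=\{z\}$. Thus $x_\eps\to z$, $\Xi(x_\eps)\to0$ and $s_\eps=1+o(\eps)$.

Let $t_\eps=v(x_\eps)$. Since $\lip v=2\sqrt{v-\sigma}\,\lip w$, the maximality of $x_\eps$ says that \eqref{touch} holds at $x_\eps$ with
$$
A(t)=1+\Big(1-\frac\sigma t\Big)\left(s_\eps^2e^{-2\eps(g(t)-g(t_\eps))}-1\right),\qquad\ell(x)=e^{\eps(g(\chi(x))-g(\chi(x_\eps)))}.
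$$
As $\eps\to0$ with $\alpha$ fixed, we have $A(t_\eps)=1+o(\eps)$ and
\begin{align*}
A'(t_\eps)&=-2\eps\Big(1-\frac\sigma{t_0}\Big)+o(\eps),& A''(t_\eps)&=-2\eps\Big[\alpha\Big(1-\frac\sigma{t_0}\Big)+\frac{2\sigma}{t_0^2}\Big]+o(\eps),\\
D\ell(x_\eps)&=\eps D\chi(z)+o(\eps),& D^2\ell(x_\eps)&=\eps\left[\alpha D\chi(z)\otimes D\chi(z)+D^2\chi(z)\right]+o(\eps).
\end{align*}
In particular $(t_\eps,A,A',A'')\to(t_0,1,0,0)$. So \eqref{adm} holds for small $\eps$, and the constant of Lemma \ref{test} has a limit which does not depend on $\alpha$. We divide the inequality of that lemma by $\eps$ and let $\eps\to0$. This gives
$$
4\alpha(t_0-\sigma)\le\alpha|D\chi(z)|^2+C',
$$
with $C'$ independent of $\alpha$. For large $\alpha$ this contradicts \eqref{slow}.
\end{proof}

\subsection{The sharp gradient bound}

Let $v$ be a positive entire solution of \eqref{E} with $\sigma=1$, and set
$$
M(x,r)=\max_{\overline B_r(x)}v,\qquad\kappa=\limsup_{|x|\to\infty}\frac{v(x)}{|x|^2}.
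$$
Lemma \ref{dens}-(1), applied to $v^{-\frac{n-2}2}$, shows that $r^{-\nu}M(x,r)$ is nonincreasing in $r$, where $\nu=2\frac{k-2}{n-2}\le2$. Consequently
\begin{equation}\label{growth}
v(x)\le C_0(1+|x|)^2\ \text{ for some $C_0>0$},\qquad\text{and}\qquad\kappa=0\ \text{ if }n>k .
\end{equation}
Moreover, for every $x$,
\begin{equation}\label{mono}
r\mapsto\frac{M(x,r)}{r^2}\ \text{ is continuous and nonincreasing, with limits $+\infty$ at $0$ and $\kappa$ at $+\infty$.}
\end{equation}

\begin{theorem}\label{sharp}
Every positive entire solution of \eqref{E} with $\sigma=1$ satisfies $P\le\kappa$ in $\Rn$.
\end{theorem}

\begin{proof}
Suppose that $P(x_*)>\kappa$, and fix $\theta\in(0,1)$ with $\theta P(x_*)>\kappa$. By \eqref{mono}, for every $x$ in $S=\{P\ge P(x_*)\}$ we can choose $R(x)>0$ such that
$$
M(x,R(x))=\theta P(x)R(x)^2 .
$$
By \eqref{growth}, $\sqrt{\theta P(x)}\,R(x)\le\sqrt{C_0}\,(1+|x|+R(x))$. Hence, with $C_1=2\sqrt{C_0/\theta}$,
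\begin{equation}\label{R}
R(x)\le C_1\frac{1+|x|}{\sqrt{P(x)}}\qquad\text{if $x\in S$ and }\theta P(x)\ge4C_0 .
\end{equation}

\emph{Step 1. Selection of points.} Let $j\ge1$ be an integer and $c_j=1+1/j$. We claim that there is $x_j\in S$ such that
\begin{equation}\label{select}
P\le c_jP(x_j)\quad\text{in }B_{jR(x_j)}(x_j).
\end{equation}
If not, starting from $z_0=x_*$ we find points $z_i\in S$ with $P(z_{i+1})>c_jP(z_i)$ and $|z_{i+1}-z_i|<jR(z_i)$. Then $P(z_i)$ grows at least geometrically, and for large $i$ \eqref{R} gives
$$
1+|z_{i+1}|\le(1+|z_i|)\left(1+jC_1P(z_i)^{-1/2}\right).
$$
So the sequence $(z_i)$ is bounded. This is impossible, since $P$ is locally bounded.

\emph{Step 2. Rescaling.} Let $R_j=R(x_j)$ and
$$
v_j(x)=\frac{v(x_j+R_jx)}{P(x_j)R_j^2},\qquad\sigma_j=\frac1{P(x_j)^2R_j^2}.
$$
Then $v_j$ solves \eqref{E} in $\Rn$ with $\sigma=\sigma_j$, and the associated function is $P_j(x)=P(x_j+R_jx)/P(x_j)$. By \eqref{select} and \eqref{mono},
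$$
P_j(0)=1,\qquad P_j\le c_j\ \text{ in }B_j,\qquad\max_{\overline B_1}v_j=\theta,\qquad v_j(x)\le\theta|x|^2\ \text{ for }|x|\ge1 .
$$
In particular $\sigma_j\le v_j(0)\le\theta$, and by \eqref{root} the function $\sqrt{v_j-\sigma_j/c_j}$ is $\sqrt{c_j}$-Lipschitz in $B_j$. Along a subsequence, $\sigma_j\to\sigma\ge0$ and $v_j\to v_\infty=\sigma+w^2$ locally uniformly, where $w\ge0$ is $1$-Lipschitz. By stability, $v_\infty$ solves \eqref{E} in $\{v_\infty>0\}$. Moreover
\begin{equation}\label{limit}
\max_{\overline B_1}v_\infty=\theta,\qquad v_\infty(x)\le\theta|x|^2\ \text{ for }|x|\ge1 .
\end{equation}
Lemma \ref{strong} therefore shows that $\lip w<1$ in $\{w>0\}$.

\emph{Step 3. The function $w$ has a zero on every sphere $\partial B_r$.} By Lemma \ref{weak} there are $y_j\in\partial B_r$ with $P_j(y_j)\ge1$, that is,
$$
(\lip v_j(y_j))^2\ge4(v_j(y_j)-\sigma_j).
$$
Let $y$ be a limit point of $(y_j)$, and suppose that $w(y)>0$. Near $y$ the functions $v_j^{-\frac{n-2}2}$ converge uniformly, and by \eqref{h} they satisfy \eqref{twosided} with a fixed $\Lambda$. By \eqref{usc} and the chain rule, $\lip v_\infty(y)\ge2w(y)$. This means $\lip w(y)\ge1$, contrary to Step 2. Hence $w(y)=0$.

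\emph{Step 4. Conclusion.} At every zero $y$ of $w$ we have $v_\infty(y)=\sigma$ and $v_\infty\le\sigma+|x-y|^2$ in $\Rn$. If $\sigma>0$, Lemma \ref{rigid} gives $v_\infty\equiv\sigma+|x-y|^2$, which contradicts \eqref{limit}.

If $\sigma=0$, the function $h=w^{2-n}$ satisfies the assumptions of Lemma \ref{dens}, since $w\not\equiv0$ by \eqref{limit}. At every zero $y$ of $w$ we have
$$
h(x)\ge|x-y|^{2-n}\ge|x-y|^{2-k}\qquad\text{for }|x-y|\le1,
$$
so $\Theta(y)\ge1$. By Step 3 there are infinitely many such points in $B_1$. This contradicts Lemma \ref{dens}-(2).
\end{proof}

\subsection{Entire solutions for $p<\frac{k+2}{k-2}$}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{T1}}]
For $0<p\le\frac k{k-2}$, and in particular for $p\le1$, every nonnegative supersolution of \eqref{eq1} vanishes by \cite[Theorem 1.3]{BGL}. Let $1<p<\frac{k+2}{k-2}$, and suppose that $u\not\equiv0$. Then $u>0$, and we define $v$ by \eqref{uv}. Since $n>k$, Theorem \ref{sharp} and \eqref{growth} give $0<1/v\le P\le\kappa=0$, a contradiction.
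\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary \ref{C3}}]
We follow the rescaling argument of \cite{PQS}. By scaling, it suffices to bound $u(0)$ for nonnegative solutions in $B_2$. Suppose that $u_j(0)\to+\infty$ for a sequence of such solutions. Let $x_j$ maximize $(1-|x|)u_j(x)^{\frac{p-1}2}$ over $\overline B_1$, and let $\rho_j=u_j(x_j)^{-\frac{p-1}2}$. The functions $u_j(x_j+\rho_jx)/u_j(x_j)$ solve the same equation and equal $1$ at the origin. They are bounded by $2^{\frac2{p-1}}$ in the balls of radius $(1-|x_j|)/(2\rho_j)$, and these radii tend to $+\infty$. By Lemma \ref{Lip}, a subsequence converges locally uniformly to a nontrivial nonnegative solution of \eqref{eq1}. This contradicts Theorem \ref{T1}.
\end{proof}

\subsection{Entire solutions for $p=\frac{k+2}{k-2}$}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{T2}}]
The functions \eqref{bubble} are solutions, as observed in \cite{BGL}: their profiles satisfy $u''\ge u'/r$ and $u''+\frac{k-1}ru'+u^p=0$.

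Conversely, let $u$ be a positive solution, and define $v$ by \eqref{uv}, where now $n=k$. By \eqref{growth} and Theorem \ref{sharp}, $0<\kappa<+\infty$. Replacing $v$ by $\kappa\,v(x/\kappa)$, which solves the same equation, we may assume that $\kappa=1$. We have to prove that $v=1+|x-z|^2$ for some $z$.

By Theorem \ref{sharp}, $P\le1$. So $v\ge1$, and by \eqref{root} both $\sqrt{v-1}$ and $\sqrt v$ are $1$-Lipschitz. By \eqref{root} again, a bound $P\le c$ implies $\kappa\le c$. Hence
\begin{equation}\label{supP}
\sup_{\Rn}P=1 .
\end{equation}

\emph{Step 1. $v(x)/|x|^2\to1$ as $|x|\to\infty$.} Let $R_j\to+\infty$. Along a subsequence, $v(R_jx)/R_j^2$ converges locally uniformly to a function $v_\infty$ with $0\le v_\infty\le|x|^2$. It solves \eqref{E} with $\sigma=0$ in $\{v_\infty>0\}$. By \eqref{mono}, $\max_{\overline B_1}v_\infty=1$, so $v_\infty(\xi)=1$ for some unit vector $\xi$. Let $W$ be a $k$-dimensional subspace containing $\xi$. By Lemma \ref{restr}, the function $v_\infty^{-\frac{k-2}2}-|x|^{2-k}$ is superharmonic in the connected set $W\setminus\{0\}$. It is nonnegative and vanishes at $\xi$, so it vanishes identically. These subspaces cover $\Rn$, hence $v_\infty=|x|^2$. As the sequence $R_j$ was arbitrary, the claim follows.

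\emph{Step 2. $\min v=1$.} By Step 1, $v$ attains its minimum $t_1\geq1$. Suppose that $t_1>1$, and let
$$
g(t)=\int_{t_1}^t\frac{s^{k-2}}{(s-1)^{k-1}}\,ds,\qquad t>1 .
$$
Then $g(v)\ge0$, and $g(v(x))\to+\infty$ as $|x|\to\infty$. So, for $\eps>0$, the function $P-\eps g(v)$ attains its maximum $m_\eps$ over $\Rn$ at some point $x_\eps$. By \eqref{supP}, $m_\eps\to1$ as $\eps\to0$. Since $m_\eps\le P(x_\eps)\le1$, also $P(x_\eps)\to1$.

Let $A=m_\eps+\eps g$, so that $P\le A(v)$ with equality at $x_\eps$. We evaluate at $t=v(x_\eps)$, where $\frac t{t-1}\le\frac{t_1}{t_1-1}$. As $\eps\to0$,
$$
\frac{tA-1}{t-1}=1-(1-P(x_\eps))\frac t{t-1}\to1,\qquad\frac{t^2A'}{t-1}=\eps\Big(\frac t{t-1}\Big)^k\to0 .
$$
Hence \eqref{adm} holds for small $\eps$, and Lemma \ref{test} with $\ell\equiv1$ gives $\mathcal Q[A]\le0$. On the other hand, $tg''/g'=-1-\frac{k-1}{t-1}$, so that
$$
\mathcal Q[A]=\eps g'(t)\left[k-2+\frac1{t-1}\left(2(k-1)-k\,\frac{t-1}{tA-1}\right)\right].
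$$
This is positive for small $\eps$, because $2(k-1)>k$. The contradiction shows that $t_1=1$.

\emph{Step 3. Conclusion.} Let $v(z)=1$. Since $\sqrt{v-1}$ is $1$-Lipschitz, we have $v\le1+|x-z|^2$. By Lemma \ref{rigid}, equality holds everywhere. Undoing the normalization, we obtain \eqref{bubble} with $\mu=\kappa^{-2}$.
\end{proof}

\begin{remark}\label{cyl}
\rm Let $4\le k<N$ and $p\ge\frac{k+1}{k-3}$. The proof of \cite[Theorem 1.3-(3)]{BGL}, with $k-1$ in place of $k$, gives a positive solution of $U''+\frac{k-2}rU'+U^p=0$ on $[0,+\infty)$ with $U'(0)=0$ and $U'/r\le\min\{U'',0\}$. The Hessian of $u(x)=U(|(x_1,\dots,x_{N-1})|)$ has the eigenvalues $U''$, $0$ and $U'/r$, the last one with multiplicity $N-2$. Hence $u$ is a positive solution of \eqref{eq1} which is not radial about any point.
\end{remark}

\section{Solutions in the half space}\label{Half}

Since $k<N$, the halfspace is a union of complete $k$-planes. For this reason its threshold is the same as the one for supersolutions in the whole space.

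\begin{proof}[\rm\textbf{Proof of Theorem \ref{T4}}]
\textbf{(1)} Let $x_0\in\Rn_+$. Choose an affine $k$-plane through $x_0$ parallel to $\partial\Rn_+$, and identify it with $\R^k$, with origin at $x_0$. By Lemma \ref{restr},
\begin{equation}\label{Rk}
\Delta u+u^p\le0\quad\text{in}\quad\R^k .
\end{equation}
If $k\le2$, nonnegative superharmonic functions in $\R^k$ are constant, and \eqref{Rk} forces $u(x_0)=0$.

Let $k\ge3$. The function $\tilde u(x)=\min_{O\in O(k)}u(Ox)$ also satisfies \eqref{Rk}. It is continuous, being finite, radial and superharmonic. For $0<p\le\frac k{k-2}$, the only nonnegative continuous function satisfying \eqref{Rk} in the viscosity sense is zero \cite[Theorem 4.1]{CL}. Hence $u(x_0)=\tilde u(x_0)=0$.

\smallskip
\noindent\textbf{(2)} For $q>\frac k{k-2}$ let $m=\frac2{q-1}<k-2$ and
$$
V_q(x)=\left(m(k-2-m)\right)^{\frac1{q-1}}|x+e_N|^{-m}.
$$
This function is smooth and bounded in $\overline{\Rn_+}$. Its radial profile is convex and decreasing, so
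$$
\Ppk(D^2V_q)=V_q''+\frac{k-1}rV_q'=-V_q^q .
$$
Thus $V_p$ is a bounded positive solution of \eqref{eq2}.

Now fix $q\in(\frac k{k-2},p)$, and set $s=\frac{q-1}{p-1}\in(0,1)$, $\rho(x)=1-e^{-x_N}$ and $u=V_q^s\rho^{1-s}$. The map $(t_1,t_2)\mapsto t_1^st_2^{1-s}$ is concave, and $D^2\rho\le0$. Hence, in $\Rn_+$,
$$
D^2u\le s\frac u{V_q}D^2V_q+(1-s)\frac u\rho D^2\rho\le s\frac u{V_q}D^2V_q .
$$
Since $u^{p-1}\le V_q^{q-1}$, we obtain $\Ppk(D^2u)\le-s\,uV_q^{q-1}\le-s\,u^p$. Therefore $s^{\frac1{p-1}}u$ is a bounded positive classical supersolution of \eqref{eq2}, and it vanishes continuously on $\partial\Rn_+$.
\end{proof}

\end{document}
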